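# The modular closure by creation operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müger proved that the crossed product of a braided C\*-tensor category by its even symmetric centre is a non-degenerate braided C\*-tensor category, which is modular in the rational case. We give a short proof in the original generality, allowing infinitely many simple objects and an arbitrary compact group. We extend the fibre functor by zero and let the crossed product act by creation operators on finite-dimensional Hilbert spaces. Associativity, the axioms of the involution and positivity are then automatic, and the interchange law is a two-line computation. We also derive Müger's Galois correspondence from this model.

## 1. The theorem

### Conventions

A *unitary tensor category* is a small strict tensor $*$-category with positive involution, finite-dimensional morphism spaces, simple unit $I$, conjugates, direct sums and subobjects. We allow zero objects. Such a category is semisimple. It is *rational* if it has finitely many isomorphism classes of simple objects.

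We write $XY$ for the tensor product of objects and $fg$ for the composite of morphisms. Inner products are linear in the second variable. A conjugate $\bar X$ comes with $R_X:I\to\bar XX$ and $\bar R_X:I\to X\bar X$ such that

$$(1_X\otimes R_X^*)(\bar R_X\otimes 1_X)=1_X,\qquad (R_X^*\otimes1_{\bar X})(1_{\bar X}\otimes\bar R_X)=1_{\bar X}.$$

Frobenius reciprocity is the resulting bijection

$$\operatorname{Hom}(WX,Y)\to\operatorname{Hom}(W,Y\bar X),\qquad T\mapsto T^\sharp=(T\otimes1_{\bar X})(1_W\otimes\bar R_X),$$

with inverse $U\mapsto(1_Y\otimes R_X^*)(U\otimes 1_X)$.

Throughout, $\mathcal C$ is a unitary tensor category with a unitary braiding $c$. Put $M_{X,Z}=c_{Z,X}c_{X,Z}$. An object $X$ is *transparent* if $M_{X,Z}=1$ for all $Z$. A braided category is *non-degenerate* if every simple transparent object is isomorphic to $I$. A rational one, with simple objects $X_i$, is *modular* if the matrix $y_{ij}=\operatorname{Tr}M_{X_i,X_j}$ is invertible.

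Let $\mathcal D\subset\mathcal C$ be the full subcategory of transparent objects. By naturality and the hexagon identities, it is closed under sums, subobjects and tensor products. It is also closed under conjugates. Indeed, the identity

$$(c_{X,Z}\otimes1_{\bar X})(1_X\otimes c_{\bar X,Z})(\bar R_X\otimes1_Z)=1_Z\otimes\bar R_X$$

determines $c_{\bar X,Z}$ from $c_{X,Z}$, and it holds for the reverse braiding too.

Let $\mathcal S\subset\mathcal C$ be a full replete unitary tensor subcategory on which $c$ is symmetric. The letters $s,t$ always denote objects of $\mathcal S$. A *fibre functor* is a linear $*$-functor $F$ from $\mathcal S$ to finite-dimensional Hilbert spaces, with natural associative unitaries

$$\mu_{s,t}:F(s)\otimes F(t)\to F(st),\qquad \psi\otimes\varphi\mapsto\psi\cdot\varphi .$$

We require that $F(I)=\mathbb C\Omega$, where $\Omega$ has norm one and is a unit for this product, and that

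$$F(c_{t,s})(\varphi\cdot\psi)=\psi\cdot\varphi. \tag{1}$$

For $\psi\in F(s)$, let $\bar\psi\in F(\bar s)$ be the contraction $(\langle\psi|\otimes1)\,\mu_{s,\bar s}^{-1}F(\bar R_s)\Omega$.

Müger's standing hypothesis is that $\mathcal S$ is *even*, meaning that its twist is trivial. A fibre functor then exists by Doplicher–Roberts [DR, Theorem 6.1], and the crossed product is defined in terms of it. We fix any fibre functor $F$ and make no other use of that theorem.

### The crossed product

Choose representatives $\gamma_k$ of the simple objects of $\mathcal S$, with $\gamma_0=I$. Following [M1, Definition 3.1], $\mathcal C\rtimes_0\mathcal S$ has the objects of $\mathcal C$ and the morphism spaces

$$\operatorname{Hom}(X,Y)=\bigoplus_k\mathcal C(\gamma_kX,Y)\otimes F(\gamma_k). \tag{2}$$

For $f:sX\to Y$ and $\psi\in F(s)$, decompose $s$ orthogonally by isometries $V_\alpha:\gamma_{k(\alpha)}\to s$ and put

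$$[f,\psi]=\sum_\alpha f(V_\alpha\otimes1_X)\otimes F(V_\alpha^*)\psi.$$

For $g:tX'\to Y'$ and $\varphi\in F(t)$, Müger's operations are

$$\begin{aligned}
[f,\psi]\circ[g,\varphi]&=[f(1_s\otimes g),\ \psi\cdot\varphi]\qquad\text{if }Y'=X,\\
[f,\psi]\otimes[g,\varphi]&=[(f\otimes g)(1_s\otimes c_{t,X}\otimes1_{X'}),\ \psi\cdot\varphi],\\
[f,\psi]^*&=[(R_s^*\otimes1_X)(1_{\bar s}\otimes f^*),\ \bar\psi].
\end{aligned} \tag{3}$$

We do not assume that these satisfy any axioms. The crossed product $\mathcal C\rtimes\mathcal S$ is the projection completion of $\mathcal C\rtimes_0\mathcal S$. Its objects are pairs $(X,p)$ with $p\in\operatorname{End}(X)$ an orthogonal projection, and its morphism spaces are $q\operatorname{Hom}(X,Y)p$.

**Theorem A** (Müger [M1, Lemma 3.10, Theorem 3.13, Corollary 4.3, Theorem 4.4]).

1. *$\mathcal C\rtimes\mathcal S$ is a unitary C\*-tensor category containing $\mathcal C$, in which every object of $\mathcal S$ is a multiple of $I$. It is rational if $\mathcal C$ is.*
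2. *The braiding of $\mathcal C$ extends to $\mathcal C\rtimes\mathcal S$ if and only if $\mathcal S\subset\mathcal D$.*
3. *In that case, the transparent objects of $\mathcal C\rtimes\mathcal S$ are exactly the subobjects of objects of $\mathcal D$. Moreover, $\mathcal C\rtimes\mathcal S$ is non-degenerate if and only if $\mathcal S=\mathcal D$.*
4. *If $\mathcal S=\mathcal D$ and $\mathcal C\rtimes\mathcal D$ is rational, then it is modular and gives a unitary representation of $SL(2,\mathbb Z)$.*

## 2. Earlier proofs, and what is new

Most of the work in Theorem A lies in part 1. There are two established approaches.

**Direct verification.** Müger [M1, §3] checks from (3) both associative laws and the interchange law. He then checks that $*$ is involutive, contravariant, monoidal and positive. He obtains non-degeneracy from ergodic actions of the compact group $G$ dual to $\mathcal S$.

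**Modules over the regular algebra.** For finite $G$, Bruguières [B] independently constructed the modularization as the category of modules over the function algebra of $G$. This is now the standard approach, called de-equivariantization [DGNO, §4; EGNO, §8.23]. Once the module category is available, its transparent objects are quickly found; see [SY, Lemma 2.4] for a recent treatment.

The simplest version of this approach known to me uses free modules over the regular Frobenius algebra [M3, §§2–3]. As noted in [M3, §3.1], that Frobenius algebra does not exist for infinite $G$. That paper refers back to [M1] for the infinite case, and also for details about the involution.

For infinite groups one can use an algebra in the ind-completion, as in [DEN]. To obtain Theorem A this way, one must still construct the involution and prove that it is positive and compatible with the tensor product. Related C\*-machinery is developed in [NY] and [JP].

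**What is new.** The theorem is Müger's. The new ingredient is the realization of $\mathcal C\rtimes_0\mathcal S$ by operators on the spaces $F(AXB)$, with two auxiliary objects $A,B$. I have not seen it in the literature.

- Composition and $*$ are composition and adjoint of operators, so their axioms and positivity need no verification.
- Tensoring with an object substitutes a new value for $A$ or $B$. This is visibly associative and commutes with $*$.
- Finite and infinite $\mathcal S$ are treated identically. The proof of Theorem A uses no group action, regular algebra, ind-completion, relative tensor product or recoupling of fusion bases.

In this setting, non-degeneracy follows from one application of Schur's lemma.

**Credit and background.** Müger observed that vectors of $F(s)$ become morphisms $I\to s$ that generate the crossed product [M1, Remark 6 after Definition 3.1]. We turn that observation into the definition. Hilbert spaces of isometries come from Doplicher and Roberts. Natural transformations of Hilbert-space-valued functors are used in [JP] to represent module categories. The ambient category in Step 2 below is premonoidal in the sense of [PR].

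Section 5 is the standard argument for modularity (see [Re; M2; BK, §3.1]), included for completeness. The Stone–Weierstrass argument in Section 6 is classical in the theory of compact group actions (cf. [Ro; ILP]).

We use standard facts about conjugates, projection completions, traces and the twist from [LR], stated where needed. No result of [M1] is used.

## 3. The construction: proof of part 1

### Step 1. Extend $F$ by zero

Write each $X\in\mathcal C$ as an orthogonal sum $X_{\mathcal S}\oplus X^\perp$, where $X_{\mathcal S}\in\mathcal S$ and $X^\perp$ has no simple summand in $\mathcal S$. Let $v_X:X_{\mathcal S}\to X$ be the inclusion, with $v_s=1_s$. Every morphism $t\to X$ factors through $v_X$. Hence

$$F(X)=F(X_{\mathcal S}),\qquad F(f)=F(v_Y^*fv_X)\quad(f:X\to Y)$$

extends $F$ to a $*$-functor on $\mathcal C$.

We have $F(sX^\perp)=0$, because $\mathcal C(t,sX^\perp)\cong\mathcal C(\bar st,X^\perp)=0$ for all $t$. Therefore

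$$F(1_s\otimes v_X)\,\mu_{s,X_{\mathcal S}}:\ F(s)\otimes F(X)\longrightarrow F(sX) \tag{4}$$

is unitary. We again write it as $\psi\otimes\xi\mapsto\psi\cdot\xi$. It is natural in $s$ and $X$, since $fv_X=v_Y(v_Y^*fv_X)$. The identities $\psi\cdot(\varphi\cdot\xi)=(\psi\cdot\varphi)\cdot\xi$ and $\Omega\cdot\xi=\xi$ pass from $X_{\mathcal S}$ to $X$ by naturality.

### Step 2. Creation operators

Let $\mathcal N$ be the category with the objects of $\mathcal C$ whose morphisms $T:X\to Y$ are the families of linear maps

$$T_{A,B}:F(AXB)\to F(AYB),\qquad A,B\in\mathcal C,$$

natural in $A$ and $B$. Composition and adjoints are componentwise, so $\mathcal N$ is a $*$-category with positive involution. Define

$$(1_Z\otimes T)_{A,B}=T_{AZ,B},\qquad (T\otimes1_Z)_{A,B}=T_{A,ZB}. \tag{5}$$

These are commuting left and right actions of the monoid of objects by $*$-functors. So the only axiom of a strict tensor $*$-category that can fail is the interchange law

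$$(T\otimes1_{Y'})(1_X\otimes U)=(1_Y\otimes U)(T\otimes1_{X'}) \tag{6}$$

for $T:X\to Y$ and $U:X'\to Y'$. When it holds, the common value is $T\otimes U$.

A morphism $f$ of $\mathcal C$ gives the family $F(1_A\otimes f\otimes1_B)$, which we also call $f$. This respects composition, adjoints and (5). **If either $T$ or $U$ comes from $\mathcal C$, then (6) holds, by naturality of the other.**

For $\psi\in F(s)$, define the *creation operator* $L_\psi\in\mathcal N(I,s)$ by

$$(L_\psi)_{A,B}\,\xi=F(c_{s,A}\otimes1_B)(\psi\cdot\xi),\qquad\xi\in F(AB).$$

It creates $\psi$ on the left and moves it past $A$. It depends linearly on $\psi$, and $L_\Omega=1_I$.

**Lemma 1.** *Let $\psi,\psi'\in F(s)$, $\varphi\in F(t)$ and $a\in\mathcal S(s,t)$. Let $(e_i)$ be an orthonormal basis of $F(s)$. Then*

$$aL_\psi=L_{F(a)\psi}, \tag{L1}$$

$$1_Z\otimes L_\psi=c_{s,Z}(L_\psi\otimes1_Z), \tag{L2}$$

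$$(L_\psi\otimes1_t)L_\varphi=L_{\psi\cdot\varphi}, \tag{L3}$$

$$L_\psi^*L_{\psi'}=\langle\psi,\psi'\rangle1_I,\qquad\sum_iL_{e_i}L_{e_i}^*=1_s, \tag{L4}$$

$$L_\psi^*=R_s^*(L_{\bar\psi}\otimes1_s). \tag{L5}$$

*Proof.* By naturality and associativity of (4), the components of (L1), (L2) and (L3) reduce respectively to the braiding axioms

$$\begin{aligned}
(1_A\otimes a)c_{s,A}&=c_{t,A}(a\otimes1_A),\\
c_{s,AZ}&=(1_A\otimes c_{s,Z})(c_{s,A}\otimes1_Z),\\
(c_{s,A}\otimes1_t)(1_s\otimes c_{t,A})&=c_{st,A}.
\end{aligned}$$

Relation (L4) says that $\psi\otimes\xi\mapsto(L_\psi)_{A,B}\,\xi$ is unitary. This holds because (4) and $c$ are unitary.

Applying $F$ to the first conjugate equation and pairing with $\psi$ gives $F(R_s^*)(\bar\psi\cdot e_i)=\langle\psi,e_i\rangle\Omega$. By (L3), (L1) and (L4),

$$R_s^*(L_{\bar\psi}\otimes1_s)L_{e_i}=\langle\psi,e_i\rangle1_I=L_\psi^*L_{e_i}.$$

Multiply on the right by $L_{e_i}^*$ and sum over $i$ to get (L5). ∎

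### Step 3. The category they generate

Let $\mathcal E\subset\mathcal N$ be generated, under composition and linear combinations, by the morphisms of $\mathcal C$ and the operators $L_\psi\otimes1_Z$.

**Lemma 2.** *$\mathcal E$ is a strict tensor $*$-category with positive involution.*

*Proof.* It is closed under both operations (5) by (L2), and under adjoints by (L5). Equation (6) is preserved by composition and linear combinations in each of $T$ and $U$, so it suffices to check it on generators.

The only case not yet covered is $T=L_\psi\otimes1_Z$ and $U=L_\varphi\otimes1_W$, with $\psi\in F(s)$ and $\varphi\in F(t)$. We may take $W=I$, and tensor with $1_W$ afterwards. By (L2), (L3) and the known cases of (6), the two sides are

$$\begin{aligned}
(L_\psi\otimes1_{Zt})\,c_{t,Z}\,(L_\varphi\otimes1_Z)&=(1_s\otimes c_{t,Z})\,(L_{\psi\cdot\varphi}\otimes1_Z),\\
c_{t,sZ}\,(L_\varphi\otimes1_{sZ})(L_\psi\otimes1_Z)&=(1_s\otimes c_{t,Z})\,\big((c_{t,s}L_{\varphi\cdot\psi})\otimes1_Z\big).
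\end{aligned} \tag{7}$$

They agree by (L1) and (1). ∎

### Step 4. This category is the crossed product

**Lemma 3.** *The map $\xi\mapsto v_XL_\xi$ is a linear bijection from $F(X)=F(X_{\mathcal S})$ onto $\mathcal E(I,X)$.*

*Proof.* It is injective by (L4). For $h\in\mathcal C(t,X)$ we have $hL_\varphi=v_XL_{F(h)\varphi}$ by (L1), so its image consists of all morphisms of the form $hL_\varphi$. As $X$ varies, these include $1_I$. They are stable under composing on the left with morphisms of $\mathcal C$. They are also stable under the other generators, since

$$(L_\psi\otimes1_X)\,hL_\varphi=(1_s\otimes h)L_{\psi\cdot\varphi}.$$

Hence they exhaust $\mathcal E(I,X)$. ∎

Define a linear map $\Theta$ from the space (2) to $\mathcal E(X,Y)$ by $f\otimes\psi\mapsto f(L_\psi\otimes1_X)$. Since $(f(L_\psi\otimes1_X))^\sharp=f^\sharp L_\psi$, Frobenius reciprocity and Lemma 3 identify $\Theta$ with

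$$\bigoplus_k\mathcal C(\gamma_k,Z)\otimes F(\gamma_k)\to F(Z),\qquad h\otimes\psi\mapsto F(h)\psi,$$

for $Z=Y\bar X$. This map is bijective for simple $Z$, hence for all $Z$. So $\Theta$ is bijective.

By (L1), $\Theta[f,\psi]=f(L_\psi\otimes1_X)$ for every $s$, simple or not. By (L3), (7) and (L5) respectively, the following hold in $\mathcal E$:

$$\begin{aligned}
f(L_\psi\otimes1)\,g(L_\varphi\otimes1)&=f(1_s\otimes g)(L_{\psi\cdot\varphi}\otimes1),\\
\big(f(L_\psi\otimes1_X)\big)\otimes\big(g(L_\varphi\otimes1)\big)&=(f\otimes g)(1_s\otimes c_{t,X}\otimes1)(L_{\psi\cdot\varphi}\otimes1),\\
\big(f(L_\psi\otimes1_X)\big)^*&=(R_s^*\otimes1_X)(1_{\bar s}\otimes f^*)(L_{\bar\psi}\otimes1).
\end{aligned}$$

These are the formulas (3). Thus $\mathcal C\rtimes_0\mathcal S$ is a tensor $*$-category isomorphic to $\mathcal E$, and we identify the two. The summand $k=0$ of (2) shows that $\mathcal C$ embeds in it.

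The spaces $\mathcal E(X,Y)\cong F(Y\bar X)$ are finite-dimensional, and $\mathcal E(I,I)=\mathbb C$. The C\*-norm is $\sup_{A,B}\|T_{A,B}\|$, which is finite because it is finite on generators. Conjugates and direct sums are inherited from $\mathcal C$. The projection completion of a C\*-tensor category with conjugates and direct sums again has them, and also has subobjects [LR, §2 and Appendix]. So $\mathcal C\rtimes\mathcal S$ is a unitary tensor category.

Relation (L4) says that $s\cong I^{\oplus\dim F(s)}$. Every simple object of $\mathcal C\rtimes\mathcal S$ is a summand of a simple object of $\mathcal C$, so rationality is inherited. This proves part 1.

## 4. Braiding and non-degeneracy: parts 2 and 3

**Proof of part 2.** A braiding of $\mathcal E$ extends uniquely to the projection completion, by $c_{X,Y}(p\otimes q)$. So the question is whether

$$c_{Y,Z}(T\otimes1_Z)=(1_Z\otimes T)c_{X,Z},\qquad c_{Z,Y}(1_Z\otimes T)=(T\otimes1_Z)c_{Z,X}$$

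hold for all $Z$ and all $T\in\mathcal E(X,Y)$. The morphisms $T$ satisfying both identities for all $Z$ include those of $\mathcal C$. They are closed under linear combinations, composition and, by the hexagon identities, tensor products. Thus only $T=L_\psi$ needs checking.

For $T=L_\psi$ the first identity is (L2). The second then reads

$$M_{s,Z}(L_\psi\otimes1_Z)=L_\psi\otimes1_Z.$$

By (L4), this holds for all $\psi\in F(s)$ if and only if $M_{s,Z}=1$. ∎

**Proof of part 3.** Every object of $\mathcal C\rtimes\mathcal S$ is a subobject of an object of $\mathcal C$. By naturality, subobjects of objects of $\mathcal D$ are therefore transparent.

For the converse, it suffices to treat a simple transparent object $P$. Choose an isometry $w:P\to X$, where $X$ is a simple object of $\mathcal C$. For $Z\in\mathcal C$ put $m=M_{X,Z}-1$. Then

$$m(w\otimes1_Z)=(w\otimes1_Z)(M_{P,Z}-1)=0,\qquad\text{so}\qquad m^\sharp w=0.$$

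But $m^\sharp:X\to XZ\bar Z$ is a morphism of $\mathcal C$ with simple source, so $(m^\sharp)^*m^\sharp=\lambda1_X$ for a scalar $\lambda$. From $\lambda w=0$ we get $\lambda=0$, hence $m=0$. Thus $X\in\mathcal D$.

If $\mathcal S=\mathcal D$, this $X$ is a multiple of $I$ in the crossed product, so $P\cong I$. If $\mathcal S\ne\mathcal D$, take a simple $X\in\mathcal D$ outside $\mathcal S$. It remains nonzero and transparent, while $\mathcal E(I,X)\cong F(X)=0$. Its simple summands are then transparent and not isomorphic to $I$. ∎

## 5. Modularity: part 4

We prove the assertion for any rational non-degenerate braided unitary tensor category. Standard solutions of the conjugate equations give a faithful positive spherical trace $\operatorname{Tr}$ and compatible partial traces. The dimension $d(X)=\operatorname{Tr}1_X=d(\bar X)$ is additive and multiplicative [LR, §3].

Let $X_0=I,X_1,\dots,X_n$ represent the simple objects, with dimensions $d_i$ and fusion coefficients $N_{ij}^l$. Put $\Delta=\sum_id_i^2$. The matrix $y$ is symmetric by cyclicity of the trace.

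**Invertibility.** The partial trace of $M_{X_i,Z}$ over $Z$ is a scalar $\chi_i(Z)$, and $y_{ij}=d_i\chi_i(X_j)$. Tracing over $W$ and then $Z$ in

$$M_{X,ZW}=(c_{Z,X}\otimes1_W)(1_Z\otimes M_{X,W})(c_{X,Z}\otimes1_W)$$

shows that $\chi_i$ is a character of the fusion ring. Equivalently,

$$y_{ik}y_{kj}=d_k\sum_lN_{ij}^l\,y_{kl}. \tag{8}$$

If $\chi_i=d$, then every unitary $M=M_{X_i,Z}$ has $\operatorname{Tr}M=\operatorname{Tr}1$. This gives $\operatorname{Tr}\big((M-1)^*(M-1)\big)=0$, so $M=1$. By non-degeneracy, $\chi_i\ne d$ for $i\neq0$.

By Frobenius reciprocity, $\omega=\sum_kd_k[X_k]$ satisfies $[Z]\omega=d(Z)\omega$. Applying $\chi_l$ gives $\chi_l(\omega)=0$ for $l\ne0$. Hence $\sum_kd_ky_{kl}=\Delta\delta_{l0}$. Summing (8) over $k$ yields

$$(y^2)_{ij}=\Delta N_{ij}^0=\Delta\,\delta_{j,\bar\imath}.$$

So $y$ is invertible, and the category is modular.

**The representation of $SL(2,\mathbb Z)$.** Put $\mathsf S=\Delta^{-1/2}y$, so that $\mathsf S^2$ is the permutation matrix of $i\mapsto\bar\imath$. The nonzero vector $(\chi_i(X_l))_l$ is an eigenvector of the fusion matrix $N_j$ and of its adjoint $N_{\bar\jmath}$, with eigenvalues $\chi_i(X_j)$ and $\chi_i(X_{\bar\jmath})$. These are therefore complex conjugates. Thus $\mathsf S^*=\mathsf S^3=\mathsf S^{-1}$.

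The partial trace $\theta_X$ of $c_{X,X}$ is a natural unitary satisfying $\theta_{XZ}=(\theta_X\otimes\theta_Z)M_{X,Z}$ [LR, §4]. Let $\theta_i$ be its value on $X_i$, and put $\mathsf T=\operatorname{diag}(\theta_i)$. The morphism $c_{\bar X,\bar X}$ is the transpose of $c_{X,X}$, so the two have the same trace. Hence $\theta_{\bar\imath}=\theta_i$, and $\mathsf T$ commutes with $\mathsf S^2$.

Taking the trace of $\theta_{X_kX_l}$ gives

$$\theta_k\theta_l\,y_{kl}=\sum_mN_{kl}^md_m\theta_m. \tag{9}$$

Since $\sum_kd_kN_{kl}^m=d_ld_m$, it follows that $\sum_kd_k\theta_ky_{kl}=\tau d_l\theta_l^{-1}$, where $\tau=\sum_md_m^2\theta_m$. By (8) and the complex conjugate of (9),

$$(y\mathsf Ty)_{ij}=\tau\sum_lN_{ij}^ld_l\theta_l^{-1}=\tau\,\theta_i^{-1}\,\overline{y_{ij}}\,\theta_j^{-1}.$$

So $(\mathsf S\mathsf T)^3=\zeta1$ with $\zeta=\tau\Delta^{-1/2}$, and $|\zeta|=1$ by unitarity. The unitaries $a=\mathsf S^{-1}$ and $b=\zeta^{-1/3}\mathsf T$ satisfy $a^4=1$ and $(ab)^3=a^2$. These are defining relations of $SL(2,\mathbb Z)$. This completes the proof of Theorem A. ∎

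## 6. Complement: the Galois correspondence

Let $G$ be the compact group of unitary monoidal natural automorphisms of $F|_{\mathcal S}$. By Tannaka–Krein duality, $F$ is an equivalence from $\mathcal S$ to the category $\operatorname{Rep}G$ of finite-dimensional unitary representations.

The extended functor $F$ also takes values in $\operatorname{Rep}G$, and (4) is equivariant. Put

$$\alpha_g(T)_{A,B}=g\,T_{A,B}\,g^{-1}.$$

This respects composition, adjoints and (5). It fixes $\mathcal C$ and sends $L_\psi$ to $L_{g\psi}$. So $G$ acts on $\mathcal E$.

As in the proofs of [M1, Propositions 3.17 and 4.8], automorphisms and intermediate categories are specified on $\mathcal E$ and pass to $\mathcal C\rtimes\mathcal S$ by projection completion. Thus an *intermediate category* is a linear tensor $*$-subcategory $\mathcal K$ with $\mathcal C\subset\mathcal K\subset\mathcal E$. The group $\operatorname{Aut}_{\mathcal C}(\mathcal E)$ consists of the strict tensor $*$-automorphisms fixing $\mathcal C$ pointwise.

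**Theorem B** (Müger [M1, §§3.5 and 4.2]).

1. *The map $g\mapsto\alpha_g$ is an isomorphism $G\to\operatorname{Aut}_{\mathcal C}(\mathcal E)$.*
2. *The map $H\mapsto\mathcal E^H$ is a bijection from closed subgroups of $G$ to intermediate categories. Its inverse takes the pointwise stabilizer.*
3. *$H$ is normal if and only if $\mathcal E^H$ is isomorphic over $\mathcal C$ to $\mathcal C\rtimes_0\mathcal T$ for a full replete unitary tensor subcategory $\mathcal T\subset\mathcal S$. In that case $\operatorname{Aut}_{\mathcal C}(\mathcal E^H)\cong G/H$.*

*Proof.* (1) By Lemma 3, an automorphism $\alpha$ defines operators $g_s$ on $F(s)$ by $\alpha(L_\psi)=L_{g_s\psi}$. They are natural by (L1), monoidal by (L3) and unitary by (L4). So they form an element $g\in G$, the unique one for which $\alpha_g$ agrees with $\alpha$ on the generators.

(2) For an intermediate category $\mathcal K$, put $K(s)=\{\psi\in F(s):L_\psi\in\mathcal K\}$. These subspaces determine $\mathcal K$. Indeed, for $T\in\mathcal E(X,Y)$, Lemma 3 gives $T^\sharp=v_{Y\bar X}L_\xi$, and $T\in\mathcal K$ if and only if $L_\xi\in\mathcal K$.

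Let $H$ be the closed subgroup fixing every $K(s)$ pointwise. To prove $\mathcal K=\mathcal E^H$, we must show $K(t)=F(t)^H$ for all $t$.

Let $\mathcal A\subset C(G/H)$ be spanned by the functions $g\mapsto\langle\varphi,g\psi\rangle$, with $s\in\mathcal S$, $\varphi\in F(s)$ and $\psi\in K(s)$. It is a unital algebra by (L3), and it separates points by the definition of $H$. It is also closed under complex conjugation. For $\psi\in K(s)$, (L5) gives $L_{\bar\psi}=(L_\psi^*)^\sharp\in\mathcal K$, and

$$\langle g\psi,\varphi\rangle\,\Omega=F(R_s^*)(\bar\psi\cdot g^{-1}\varphi)=F(R_s^*)(g\bar\psi\cdot\varphi).$$

By Stone–Weierstrass, $\mathcal A$ is dense in $C(G/H)$.

Let $\eta\in F(t)^H$ be orthogonal to $K(t)$. For $\varphi\in F(s)$, the operator

$$Q=\int_Gg^{-1}|\eta\rangle\langle\varphi|\,g\,dg:\ F(s)\to F(t)$$

is an intertwiner. It therefore comes from $\mathcal S$, and maps $K(s)$ into $K(t)$ by (L1). For $\psi\in K(s)$ this gives

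$$0=\langle\eta,Q\psi\rangle=\int_G\overline{\langle\eta,g\eta\rangle}\,\langle\varphi,g\psi\rangle\,dg.$$

So the function $g\mapsto\langle\eta,g\eta\rangle$ in $C(G/H)$ is orthogonal to $\mathcal A$, and must vanish. Hence $\eta=0$, which proves $\mathcal K=\mathcal E^H$.

Conversely, let $H$ be any closed subgroup. By the Peter–Weyl theorem and averaging over $H$, the functions $g\mapsto\langle\varphi,g\psi\rangle$ with $\psi\in F(s)^H$ span a dense subspace of $C(G/H)$. An element fixing all such $\psi$ therefore lies in $H$. So $H$ is the pointwise stabilizer of $\mathcal E^H$.

(3) Suppose $H$ is normal. Each $F(\gamma_k)^H$ is $G$-stable, hence equal to $0$ or $F(\gamma_k)$. Let $\mathcal T\simeq\operatorname{Rep}(G/H)$ consist of the objects on which $H$ acts trivially. Taking $H$-invariants in the spaces (2) gives $\mathcal E^H=\mathcal C\rtimes_0\mathcal T$. Its automorphism group over $\mathcal C$ is $G/H$, by the first part applied to $\mathcal T$.

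Conversely, suppose $\mathcal E^H\cong\mathcal C\rtimes_0\mathcal T$ over $\mathcal C$. By Lemma 3 for $\mathcal T$, the space $F(\gamma_k)^H\cong\mathcal E^H(I,\gamma_k)$ has dimension $0$ or $\dim F(\gamma_k)$. It is therefore $G$-stable, and so is $\mathcal E^H$. Hence $\mathcal E^{gHg^{-1}}=\mathcal E^H$ for all $g$, and $H$ is normal by the second part. ∎
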